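\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\mr}{\mathrm{m}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Med}{\mathrm{Median}}

\title[Block masses of the $\Lambda$-coalescent with dust]{Short proofs of the moment asymptotics and Poisson representations for the block masses of the $\Lambda$-coalescent with dust}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
V\'echambre represented the ranked block masses $(W_k(t))_{k\geq1}$ of a $\Lambda$-coalescent with dust as Poisson stochastic integrals, and deduced the exponential decay rates of their moments. We give short and mutually independent proofs of the two results. The decay rates follow from Kingman's paintbox and Chebyshev's inequality, with no flow and no stochastic calculus. This argument covers $\E[W_k(t)^\eta]$ for all $k\geq2$ and $\eta\geq0$, including the range that was left open. The integral representation follows by comparing the expectation of an increasing process with that of the sum of its jumps. As applications, we recover the large deviation estimates, now for every $k$, and the law of large numbers.
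\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a finite non-zero measure on $[0,1]$. The $\Lambda$-coalescent $(\Pi_t)_{t\geq0}$ of Pitman \cite{P} and Sagitov \cite{Sa} is a process of exchangeable partitions of $\mathbb N$, started from the partition into singletons. Its restriction $\Pi^n$ to $\{1,\dots,n\}$ is a Markov chain in which, when $b$ blocks are present, each collection of $\ell\geq2$ of them merges at rate
\begin{equation}\label{rates}
\int_{[0,1]}r^{\ell-2}(1-r)^{b-\ell}\Lambda(dr).
\end{equation}
The \textit{mass} of a block is its asymptotic frequency. We write $W_1(t)\geq W_2(t)\geq\cdots$ for the ranked masses at time $t$. The remaining mass $W_0(t):=1-\sum_{j\geq1}W_j(t)$ is carried by the singletons and is called the \textit{dust}.

In the presence of dust, $W_1(t)$ tends to $1$ without reaching it. V\'echambre \cite{V} determined the speed of this convergence. He first constructs the flow of inverses of Bertoin and Le Gall \cite{BLG2}, proves that its trajectories merge only at jump times, and computes its Stieltjes measure. From this he obtains a representation of $W_k(t)$ as a stochastic integral and a pseudo-generator formula. The latter gives a hierarchy of differential inequalities, whose iteration yields the decay rates of the moments. Since this step uses Jensen's inequality, some moments of order larger than $1$ are not reached.

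The present paper proves both the representation and the moment asymptotics by more direct arguments. For the moments, we look at the mass lying outside the $n$ largest blocks. When $n$ is large, this mass is multiplied in one unit of time by a factor that is hardly larger than the corresponding factor for the dust, \textit{whatever the current state} (Lemma \ref{contraction}). The reason is that a few of the leading blocks merge, after which only pieces that are small compared with that mass need to be considered, and these obey a law of large numbers. A union bound then brings $n$ down to the index of interest.

For the representation, the difficulty is to show that the ranked masses move only by jumps. We prove the pseudo-generator formula first, by a limit in law. The total mass of the $k$ largest blocks is non-decreasing, so it dominates the sum of its jumps. The formula says that the two have the same expectation, so they are equal.

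\subsection{Related work}

We use no result of \cite{V}, but we owe to it the statements and several ideas: the comparison with the mass outside the $n$ largest blocks for large $n$, the two scenarios combined in Lemma \ref{lower}, the use of the G\"artner--Ellis theorem, and the Lipschitz bound on the truncated flow.

The approximation of the flow by finite compositions, and the fact that ancestors have independent uniform positions, are due to Bertoin and Le Gall \cite{BLG1}. That the dust governs the number of blocks in a large sample is known from \cite{GIM,GM}, and Lemma \ref{contraction} is a statement of the same kind for masses. The mass of the block containing $1$ is a pure jump process by \cite[Prop.~30]{P}; see \cite{FM} for a detailed study in the case with dust.

\subsection{Assumptions and notations}

We set $\nu(dr):=r^{-2}\Lambda(dr)$ and assume throughout the dust condition
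\begin{equation}\label{dust}
\Lambda(\{0,1\})=0,\qquad\int_{(0,1)}r\,\nu(dr)<\infty.
\end{equation}
For $\eta\in\mathbb R$ and $k\geq2$, let
\[
\phi(\eta):=\int_{(0,1)}\big(1-(1-r)^\eta\big)\nu(dr),\qquad
\lambda_k:=\int_{(0,1)}\big(1-(1-r)^k-kr(1-r)^{k-1}\big)\nu(dr).
\]
Here $\phi(\eta)\in[-\infty,\infty)$, and $\lambda_k$ is the total merger rate of $k$ blocks. We also set
\[
\mu:=\int_{(0,1)}|\log(1-r)|\,\nu(dr)\in(0,\infty],\qquad\theta:=\sup\{\eta\geq0:\phi(-\eta)>-\infty\}.
\]
For the large deviations only, we assume as in \cite{V} that
\begin{equation}\label{steep}
\theta>0\quad\text{and, if }\theta<\infty,\quad\phi(\eta)\to-\infty\ \text{ as }\eta\downarrow-\theta.
\end{equation}

Let $\Delta$ be the set of sequences $w_1\geq w_2\geq\dots\geq0$ with sum at most $1$, equipped with the supremum norm $\|\cdot\|$. Since $w_j\leq1/j$, this norm induces coordinatewise convergence. For $w\in\Delta$ we write
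\[
w_0:=1-\sum_{j\geq1}w_j,\qquad M_k(w):=w_1+\dots+w_k,\qquad R_k(w):=1-M_k(w).
\]
We abbreviate $M_k(W(t))$ and $R_k(W(t))$ to $M_k(t)$ and $R_k(t)$, and use the convention $0^0=1$.

\subsection{Main results and applications}

Let $N$ be a Poisson random measure on $(0,\infty)\times(0,1)^2$ with intensity $ds\,\nu(dr)\,du$. Section \ref{secflow} constructs from $N$ a version of $(W(t))_{t\geq0}$, together with progressively measurable processes $K^k_t(r,u)$ and $H^k_t(r,u)$. These are the same objects as in \cite{V}, and the first two theorems are \cite[Thms.~1.1 and 1.2]{V}.

\begin{theo}[Stochastic integral representation]\label{thmint}
Assume \eqref{dust}. Almost surely, for all $k\geq1$ and $t\geq0$,
\begin{align*}
W_k(t)&=\int_{(0,t]\times(0,1)^2}K^k_{s-}(r,u)\,N(ds,dr,du),\\
M_k(t)&=\int_{(0,t]\times(0,1)^2}H^k_{s-}(r,u)\,N(ds,dr,du),
\end{align*}
and the integrals converge absolutely.
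\end{theo}

\begin{theo}[Pseudo-generator formula]\label{thmgen}
Assume \eqref{dust}. Let $k\geq1$ and let $f:[0,1]\to\mathbb R$ be Lipschitz. Then $t\mapsto\E[f(W_k(t))]$ is of class $\mathcal C^1$ on $[0,\infty)$, with
\[
\frac d{dt}\E[f(W_k(t))]=\int_{(0,1)^2}\E\big[f\big(W_k(t)+K^k_t(r,u)\big)-f(W_k(t))\big]\nu(dr)\,du.
\]
The same holds with $(M_k,H^k)$ in place of $(W_k,K^k)$.
\end{theo}

The next theorem contains \cite[Thm.~1.4]{V}, since $R_1(t)=1-W_1(t)$. Its proof does not use the previous two.

\begin{theo}[Long time behavior of moments]\label{thmmom}
Assume \eqref{dust} and let $k\geq2$.
\begin{itemize}
\item[(i)] For every $\eta\in\mathbb R$,
\[
\lim_{t\to\infty}\frac1t\log\E[R_{k-1}(t)^\eta]=-(\phi(\eta)\wedge\lambda_k)\in(-\infty,\infty].
\]
\item[(ii)] For every $\eta\geq0$,
\[
\lim_{t\to\infty}\frac1t\log\E[W_k(t)^\eta]=-(\phi(\eta)\wedge\lambda_k).
\]
\end{itemize}
If $\phi(\eta)>\lambda_k$, both moments lie between two positive multiples of $e^{-\lambda_kt}$ for $t\geq1$.
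\end{theo}

Part (ii) with $\eta>1$ and $\lambda_k\geq\phi(1)$ is the open question raised in \cite{V}. Note also that (i) does not require \eqref{steep} when $\eta\leq-\theta$.

For the applications, define
\[
\mathcal J_k(x):=\sup_{\eta\in\mathbb R}\{(\phi(\eta)\wedge\lambda_k)-\eta x\}.
\]
The following is \cite[Thms.~1.6 and 1.9]{V}, without the restriction $\lambda_k<\phi(1)$.

\begin{theo}[Large deviations]\label{thmldp}
Assume \eqref{dust} and \eqref{steep}, and let $k\geq2$.
\begin{itemize}
\item[(i)] The family $-t^{-1}\log R_{k-1}(t)$ satisfies a large deviation principle with speed $t$ and good rate function $\mathcal J_k$.
\item[(ii)] With the same speed and rate function, $-t^{-1}\log W_k(t)$ satisfies the upper bound for closed subsets of $(-\infty,\mu]$ and the lower bound for open subsets of $(-\infty,\mu)$.
\end{itemize}
\end{theo}

\begin{cor}[Law of large numbers]\label{corlln}
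Assume \eqref{dust}. For every $k\geq2$, $-t^{-1}\log R_{k-1}(t)\to\mu$ almost surely as $t\to\infty$.
\end{cor}

The paper is organized as follows. Section \ref{secframe} recalls three classical facts and sets up the flow. Section \ref{seclong} proves Theorem \ref{thmmom} and its applications, using only Section \ref{secpaint}. Section \ref{secpoisson} proves the properties of the flow, and Section \ref{secint} proves Theorems \ref{thmint} and \ref{thmgen}. Appendix \ref{app} writes out the integrands.

\section{The framework}\label{secframe}

\subsection{Paintbox and coagulation}\label{secpaint}

Given $p\in\Delta$, give each integer an independent color with law $(p_i)_{i\geq0}$. The \textit{paintbox based on $p$} is the partition in which integers of the same non-zero color form a block and integers of color $0$ are singletons. We use the following facts, where $\mathcal G_t:=\sigma(\Pi_s,s\leq t)$.

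\begin{itemize}
\item[(F1)] An exchangeable partition of $\mathbb N$ almost surely has asymptotic frequencies. Given the ranked frequencies, it is distributed as the paintbox based on them. Exchangeable partitions converge in law if and only if their ranked frequencies converge in law in $\Delta$. This is Kingman's correspondence; see \cite{K} and \cite[Ch.~2]{B}.
\item[(F2)] Given $\mathcal G_t$, the partition $\Pi_{t+s}$ is distributed as follows: number the blocks of $\Pi_t$, and merge those whose numbers lie in the same block of an independent copy of $\Pi_s$ \cite[Thm.~6]{P}. By exchangeability, the numbering is irrelevant.
\item[(F3)] Under \eqref{dust}, $-\log W_0(t)$ is a subordinator with Laplace exponent $\phi$ \cite[Prop.~26]{P}. Thus $W_0(t)>0$, and $\E[W_0(t)^\eta]=e^{-t\phi(\eta)}$ for all $\eta\in\mathbb R$.
\end{itemize}

Choose distinct blocks $B_1(t),B_2(t),\dots$ of $\Pi_t$ with masses $W_1(t),W_2(t),\dots$, in a $\mathcal G_t$-measurable way. Singletons serve for the zero masses. By (F2), for any $k$ distinct indices $j_1,\dots,j_k$,
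\begin{equation}\label{nomerge}
\Pb\big(B_{j_1}(t),\dots,B_{j_k}(t)\text{ lie in $k$ distinct blocks of }\Pi_{t+s}\,\big|\,\mathcal G_t\big)=e^{-\lambda_ks}.
\end{equation}

Next, let $p$ be distributed as $W(1)$ and, given $p$, let $\xi_1,\xi_2,\dots$ be independent colors with law $(p_i)_{i\geq0}$. For $w\in\Delta$, let $w'\in\Delta$ be the ranked sequence of the masses
\begin{equation}\label{coag}
p_iw_0+\sum_{j\geq1}w_j\ind_{\xi_j=i}\quad(i\geq1),\qquad\qquad w_j\quad(j\geq1\text{ such that }\xi_j=0).
\end{equation}
We speak of \textit{clusters}: each color $i\geq1$ forms a cluster with the indices of that color and a fraction $p_i$ of the dust, and each index of color $0$ is a cluster by itself.

Given $\mathcal G_t$ and $W(t)=w$, the sequence $W(t+1)$ is distributed as $w'$. Indeed, by (F1) and (F2), the blocks of $\Pi_t$ merge according to such independent colors. The singletons of color $i$ have frequency $p_iw_0$ by the law of large numbers. Frequencies add up because the blocks of positive mass and the set of singletons have total frequency $1$.

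\subsection{The flow of inverses and the integrands}\label{secflow}

By \eqref{dust}, the sum of the $r$-components of the atoms $(s,r,u)$ of $N$ with $s\leq t$ is almost surely finite. So is
\[
S_t:=-\int_{(0,t]\times(0,1)^2}\log(1-r)\,N(ds,dr,du).
\]
For $r,u\in(0,1)$ and $y\in[0,1]$, set
\[
\mr_{r,u}(y):=\Med\Big\{\frac{y-r}{1-r},\frac y{1-r},u\Big\},\qquad I_{r,u}:=[u(1-r),u(1-r)+r].
\]
The map $\mr_{r,u}$ is continuous, fixes $0$ and $1$, equals $u$ on $I_{r,u}$, and has slope $1/(1-r)$ elsewhere. Writing $g\rho$ for the image of a measure $\rho$ under a map $g$, we therefore have
\begin{equation}\label{mprop}
|\mr_{r,u}(y)-y|\leq r,\qquad\mr_{r,u}\Leb=(1-r)\Leb+r\delta_u,
\end{equation}
where $\Leb$ is the Lebesgue measure on $[0,1]$. As in \cite{V}, the flow of inverses is defined by
\begin{equation}\label{sde}
Y_{s,t}(y)=y+\int_{(s,t]\times(0,1)^2}\big(\mr_{r,u}(Y_{s,v-}(y))-Y_{s,v-}(y)\big)N(dv,dr,du),\qquad t\geq s.
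\end{equation}
The next two propositions are proved in Section \ref{secpoisson}.

\begin{prop}\label{propflow}
Almost surely, for all $s\geq0$ and $y\in[0,1]$, \eqref{sde} has a unique c\`adl\`ag solution with values in $[0,1]$. The maps $Y_{s,t}$ are continuous and non-decreasing, and fix $0$ and $1$. They are adapted and c\`adl\`ag in $t$ for the uniform norm, and $Y_{0,t}=Y_{s,t}\circ Y_{0,s}$. For all $t\geq0$,
\begin{equation}\label{poisson}
\rho_t:=Y_{0,t}\Leb=e^{-S_t}\Leb+\sum_{(s,r,u)\in N,\ s\leq t}re^{-S_{s-}}\delta_{Y_{s,t}(u)}.
\end{equation}
The same formula holds for $\rho_{t-}:=Y_{0,t-}\Leb$, with $t-$ in place of $t$ and a sum over $s<t$.
\end{prop}

Formula \eqref{poisson} is the Poisson representation of \cite[Thm.~2.8]{V}. For a probability measure $\rho$ on $[0,1]$, let $\bw(\rho)\in\Delta$ be the ranked sequence of the masses of its atoms. Thus $\bw(\rho_t)$ lists the lengths of the maximal intervals on which $Y_{0,t}$ is constant, which is how the block masses are defined in \cite{V}.

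\begin{prop}\label{proplaw}
The process $(\bw(\rho_t))_{t\geq0}$ has the finite-dimensional distributions of $(W(t))_{t\geq0}$. For each $t$, the measure $\rho_t$ is distributed as
\begin{equation}\label{labels}
W_0(t)\Leb+\sum_{j\geq1}W_j(t)\delta_{V_j},
\end{equation}
where the $V_j$ are independent uniform variables on $[0,1]$, independent of $W(t)$.
\end{prop}

In pathwise statements we use the version $W(t)=\bw(\rho_t)$. The integrands are the changes that an atom at $(r,u)$ would cause:
\begin{equation}\label{defK}
K^k_t(r,u):=\bw_k(\mr_{r,u}\rho_t)-\bw_k(\rho_t),\qquad H^k_t(r,u):=\sum_{j=1}^kK^j_t(r,u).
\end{equation}
We define $K^k_{t-}$ and $H^k_{t-}$ in the same way from $\rho_{t-}$. The quantity $M_k(\bw(\rho))$ is the largest $\rho$-mass of a set of $k$ points, so it is upper semicontinuous in $\rho$ for weak convergence. Hence $\bw$ is Borel, $K^k_t$ and $H^k_t$ are progressively measurable, and $K^k_{t-}$ and $H^k_{t-}$ are predictable.

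For $w\in\Delta$, $r\in(0,1)$ and $z\in\{0,1\}^{\mathbb N}$, let $\Phi(w,r,z)\in\Delta$ be the ranked sequence of the numbers
\begin{equation}\label{defPhi}
A:=rw_0+\sum_{j\geq1}z_jw_j,\qquad\qquad(1-z_j)w_j\quad(j\geq1).
\end{equation}
If $\rho=w_0\Leb+\sum_jw_j\delta_{v_j}$ with distinct points $v_j$, the description of $\mr_{r,u}$ gives
\begin{equation}\label{onejump}
\bw(\mr_{r,u}\rho)=\Phi(w,r,z),\qquad z_j:=\ind_{v_j\in I_{r,u}}.
\end{equation}
Appendix \ref{app} deduces from this that \eqref{defK} coincides with the formulas of \cite{V}.

\section{Long time behavior}\label{seclong}

\subsection{The mass outside many blocks decays like the dust}

We use the notation of \eqref{coag}.

\begin{lemma}\label{contraction}
We have $R_n(w')\leq R_n(w)$ for all $n$ and $w$. Moreover, for every $\epsilon>0$,
\[
\alpha_n(\epsilon):=\sup_{w\in\Delta,\ w_0>0}\Pb\big(R_n(w')>(p_0+\epsilon)R_n(w)\big)\underset{n\to\infty}{\longrightarrow}0.
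\]
\end{lemma}

\begin{proof}
The indices $1,\dots,n$ lie in at most $n$ clusters, which gives the first claim. In particular, the event in the second claim cannot occur if $p_1=0$, because then $p_0=1$.

Fix $m\geq1$. Let $C_n$ be the set of non-zero colors among $\xi_1,\dots,\xi_{n+m}$, and let $q_n:=1-\sum_{i\in C_n}p_i$. Let $E_n$ be the event that color $1$ appears more than $m$ times among $\xi_1,\dots,\xi_{n+m}$. On $E_n$, the indices $1,\dots,n+m$ lie in at most $n$ clusters. Hence $R_n(w')$ is at most the mass outside these clusters, which is
\[
X:=q_nw_0+\sum_{j>n+m}w_j\ind_{\xi_j\notin C_n}.
\]
Given $p,\xi_1,\dots,\xi_{n+m}$, the indicators are independent with mean $q_n$. So the conditional mean of $X$ is $q_nR_{n+m}(w)\leq q_nR_n(w)$. Since $mw_{n+m}\leq w_{n+1}+\dots+w_{n+m}\leq R_n(w)$, its conditional variance is at most
\[
\sum_{j>n+m}w_j^2\leq w_{n+m}R_n(w)\leq\frac{R_n(w)^2}m.
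\]
Chebyshev's inequality gives
\[
\alpha_n(\epsilon)\leq\Pb(p_1>0,\,E_n^c)+\Pb(q_n>p_0+\epsilon/2)+\frac4{m\epsilon^2}.
\]
Almost surely, every color of positive probability appears infinitely often. Therefore $q_n\downarrow p_0$ and the first two terms vanish as $n\to\infty$. We conclude by letting $m\to\infty$.
\end{proof}

\begin{prop}\label{deep}
Let $\eta>0$ and $c<\phi(\eta)$ (resp. $\eta<0$ and $c>\phi(\eta)$). For all large $n$ and all integers $j\geq0$,
\[
\E[R_n(j)^\eta]\leq e^{-cj}\qquad(\text{resp. }\geq e^{-cj}).
\]
\end{prop}

\begin{proof}
For $w_0>0$, set $Q:=R_n(w')/R_n(w)\leq1$. By Lemma \ref{contraction},
\begin{align*}
\E[Q^\eta]&\leq\E[(p_0+\epsilon)^\eta]+\alpha_n(\epsilon)&&\text{if }\eta>0,\\
\E[Q^\eta]&\geq\E[(p_0+\epsilon)^\eta]-\epsilon^\eta\alpha_n(\epsilon)&&\text{if }\eta<0.
\end{align*}
By (F3), $\E[(p_0+\epsilon)^\eta]\to e^{-\phi(\eta)}$ as $\epsilon\downarrow0$. Taking $\epsilon$ small and then $n$ large, we get $\E[Q^\eta]\leq e^{-c}$ (resp. $\geq e^{-c}$) for all such $w$. Apply this at the times $0,\dots,j-1$, starting from $R_n(0)=1$.
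\end{proof}

\subsection{A lower bound}

To make $W_k$ large, we let $k$ blocks emerge from the dust and then keep them apart.

\begin{lemma}\label{lower}
For each $k\geq2$ there is $h>0$ such that, for all $s,v,x\geq0$,
\[
\Pb\big(W_k(s+1+v)\geq hx\big)\geq h\,e^{-\lambda_kv}\,\Pb(W_0(s)\geq x).
\]
\end{lemma}

\begin{proof}
All the rates \eqref{rates} are positive, so $\Pi_1^{2k}$ consists of $k$ pairs with positive probability. By (F1), blocks that are not singletons have positive mass. We can thus choose $h>0$ with $\Pb(W_k(1)\geq h)\geq h$. In \eqref{coag} we have $w'_k\geq p_kw_0$, so
\[
\Pb(W_k(s+1)\geq hx)\geq h\,\Pb(W_0(s)\geq x).
\]
If $B_1(s+1),\dots,B_k(s+1)$ are still apart at time $s+1+v$, then $W_k(s+1+v)\geq W_k(s+1)$. The result follows from \eqref{nomerge}.
\end{proof}

\subsection{Conclusion: Proof of Theorem \ref{thmmom}}

\begin{proof}[Proof of Theorem \ref{thmmom}]
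The case $\eta=0$ is trivial. Since $W_k(t)\leq R_{k-1}(t)$, for $\eta>0$ we only need a lower bound for the former and an upper bound for the latter. As $R_{k-1}$ is non-increasing in time, it can be studied at integer times.

\textit{Step 1: lower bound for $\eta>0$.} Integrating Lemma \ref{lower} against $\eta x^{\eta-1}dx$ and using (F3) gives
\[
\E[W_k(s+1+v)^\eta]\geq h^{1+\eta}e^{-\phi(\eta)s-\lambda_kv}.
\]
Taking $s=0$ or $v=0$, we get $\E[W_k(t)^\eta]\geq h^{1+\eta}e^{-(\phi(\eta)\wedge\lambda_k)t}$ for $t\geq1$.

\textit{Step 2: upper bound for $\eta>0$.} Let $0<c<\phi(\eta)$, take $n\geq k$ as in Proposition \ref{deep}, and fix an integer $t$. For $j\in\{0,\dots,t\}$, let $D_j$ be the event that $B_1(j),\dots,B_n(j)$ meet at least $k$ blocks of $\Pi_t$. By \eqref{nomerge} and a union bound,
\[
\Pb(D_j\,|\,\mathcal G_j)\leq\binom nke^{-\lambda_k(t-j)}.
\]
The event $D_t$ is certain, so there is a first $j$ for which $D_j$ occurs. If this $j$ is positive, then $B_1(j-1),\dots,B_n(j-1)$ are contained in at most $k-1$ blocks of $\Pi_t$, and so $R_{k-1}(t)\leq R_n(j-1)$. With the convention $R_n(-1):=1$, this also holds if $j=0$. Therefore
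\[
\E[R_{k-1}(t)^\eta]\leq\sum_{j=0}^t\E\big[R_n(j-1)^\eta\ind_{D_j}\big]\leq\binom nke^c\sum_{j=0}^te^{-cj-\lambda_k(t-j)}.
\]
The last sum is at most $(t+1)e^{-(c\wedge\lambda_k)t}$, and we let $c\uparrow\phi(\eta)$. If $\phi(\eta)>\lambda_k$, we may take $c>\lambda_k$, and the sum is then $O(e^{-\lambda_kt})$.

\textit{Step 3: the case $\eta<0$.} Here $\phi(\eta)\wedge\lambda_k=\phi(\eta)$. Since $R_{k-1}(t)\geq W_0(t)$, (F3) gives $\E[R_{k-1}(t)^\eta]\leq e^{-t\phi(\eta)}$. Conversely, let $c>\phi(\eta)$ and take $n$ as in Proposition \ref{deep}. Given $\mathcal G_j$, the blocks $B_1(j),\dots,B_n(j)$ have all merged by time $j+1$ with a probability $\kappa>0$ that depends only on $n$. On this event $R_{k-1}(j+1)\leq R_n(j)$. Hence $\E[R_{k-1}(j+1)^\eta]\geq\kappa e^{-cj}$, and we let $c\downarrow\phi(\eta)$.
\end{proof}

\subsection{Applications}

We use the following form of the G\"artner--Ellis theorem \cite[Thm.~2.3.6 and Lem.~2.3.9]{DZ}. Suppose that $L(\eta):=\lim_tt^{-1}\log\E[e^{\eta tX_t}]$ exists in $(-\infty,\infty]$ for all $\eta$ and is finite near $0$. Then its Legendre transform $L^*$ is a good rate function, and the large deviation upper bound holds for all closed sets. Moreover, if $L$ is finite near $\eta$ and differentiable at $\eta$, the \textit{lower bound at} $x=L'(\eta)$ holds:
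\[
\liminf_{t\to\infty}\frac1t\log\Pb(|X_t-x|<\epsilon)\geq-L^*(x)\qquad\text{for all }\epsilon>0.
\]

\begin{proof}[Proof of Theorem \ref{thmldp}]
By \eqref{steep}, $\phi'$ is a decreasing bijection from $(-\theta,\infty)$ onto $(0,\infty)$, with $\phi'(0)=\mu$. Since $\phi(k-1)>\lambda_k$, there is a unique $\gamma>0$ with $\phi(\gamma)=\lambda_k$. Set $x_k:=\phi'(\gamma)\in(0,\mu)$ and $\mathcal J(x):=\sup_\eta\{\phi(\eta)-\eta x\}$. Then
\[
\mathcal J_k=\infty\ \text{ on }(-\infty,0),\qquad\mathcal J_k(x)=\lambda_k-\gamma x\ \text{ on }[0,x_k],\qquad\mathcal J_k=\mathcal J\ \text{ on }[x_k,\infty).
\]
In particular, $\mathcal J_k$ is continuous on $[0,\infty)$ and strictly decreasing on $[0,\mu]$.

Let $X_t:=-t^{-1}\log R_{k-1}(t)$ and $X'_t:=-t^{-1}\log W_k(t)$, so that $X_t\leq X'_t$. Theorem \ref{thmmom}(i) and the G\"artner--Ellis theorem give the upper bound in (i), and the lower bound for $X_t$ at every $x>x_k$. For a non-empty closed set $F\subset(-\infty,\mu]$, we have $\Pb(X'_t\in F)\leq\Pb(X_t\leq\max F)$. The upper bound in (ii) follows, because $\mathcal J_k$ is non-increasing on $(-\infty,\mu]$.

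By continuity of $\mathcal J_k$ at $0$, it remains to prove the lower bound at each $x\in(0,\mu)$, for both $X_t$ and $X'_t$. Let $a:=1\wedge(x/x_k)$ and $\epsilon>0$. Apply Lemma \ref{lower} with $s=a(t-1)$, $v=(1-a)(t-1)$ and the level $e^{-(x+\epsilon/2)s/a}$. By (F3) and the G\"artner--Ellis theorem, $-s^{-1}\log W_0(s)$ satisfies the lower bound at $x/a$ with rate $\mathcal J(x/a)$. We obtain
\[
\liminf_{t\to\infty}\frac1t\log\Pb(X'_t<x+\epsilon)\geq-a\mathcal J(x/a)-(1-a)\lambda_k=-\mathcal J_k(x).
\]
On the other hand, $\Pb(X_t\leq x-\epsilon)$ decays at a rate at least $\mathcal J_k(x-\epsilon)>\mathcal J_k(x)$. Since $X_t\leq X'_t$, each of the two variables lies in $(x-\epsilon,x+\epsilon)$ with probability at least $\Pb(X'_t<x+\epsilon)-\Pb(X_t\leq x-\epsilon)$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corlln}]
By monotonicity, it suffices to consider integer times. We have $R_{k-1}(t)\geq W_0(t)$, and $-t^{-1}\log W_0(t)\to\mu$ almost surely by (F3). Conversely, let $0<x<\mu$. Since $\phi(\eta)/\eta\to\mu$ as $\eta\downarrow0$, there is $\eta>0$ with $\eta x<\phi(\eta)\wedge\lambda_k$. By Markov's inequality and Theorem \ref{thmmom}, $\Pb(R_{k-1}(t)\geq e^{-xt})$ decays exponentially. The Borel--Cantelli lemma gives the result.
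\end{proof}

\section{From the flow to the block masses}\label{secpoisson}

For $\delta>0$, let $Y^\delta_{s,t}$ be the composition, in chronological order, of the finitely many maps $\mr_{r,u}$ associated with the atoms $(v,r,u)$ such that $v\in(s,t]$ and $r>\delta$. It solves \eqref{sde} for the restriction of $N$ to $\{r>\delta\}$, which corresponds to the restriction $\Lambda_\delta$ of $\Lambda$ to $(\delta,1)$. A superscript $\delta$ refers to this truncated model.

\begin{proof}[Proof of Proposition \ref{propflow}]
Fix a realization for which $S$ is finite and the atoms have distinct times. Let $(y_t)_{t\geq s}$ be either a solution of \eqref{sde}, or $Y^{\delta'}_{s,t}(y)$ for some $\delta'<\delta$. Between two consecutive atoms with $r>\delta$, the path $Y^\delta_{s,t}(y)$ is constant, while by \eqref{mprop} $y_t$ moves by at most the sum of the $r$-components of the atoms encountered. At an atom with $r>\delta$, the distance between the two paths is multiplied by at most $1/(1-r)$. Hence, for $s\leq t\leq T$,
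\[
|y_t-Y^\delta_{s,t}(y)|\leq e^{S_T}\sum_{(v,r,u)\in N,\ v\leq T,\ r\leq\delta}r\ \underset{\delta\to0}{\longrightarrow}\ 0.
\]
This proves uniqueness. It also shows that $Y^\delta_{s,t}(y)$ converges as $\delta\to0$, uniformly in $y$ and $s\leq t\leq T$. The limit solves \eqref{sde} by \eqref{mprop} and dominated convergence, and it inherits the regularity and composition properties of $Y^\delta$.

For the truncated model, \eqref{poisson} follows from \eqref{mprop} by induction on the atoms. Integrate it against a continuous function and let $\delta\to0$. The terms of the sum are dominated by a multiple of $r$, so we obtain \eqref{poisson}. The same argument applies at $t-$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proplaw}]
Let $U_1,U_2,\dots$ be independent uniform variables, independent of $N$. Let $\pi_t$ be the partition in which $i$ and $j$ share a block when $Y_{0,t}(U_i)=Y_{0,t}(U_j)$, and call this common value the \textit{label} of the block. Define $\pi^\delta_t$ and its labels from $Y^\delta$ in the same way.

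\textit{Step 1: the truncated model.} Apply $\mr_{r,u}$ to finitely many independent uniform labels. Whatever the value of $u$, each label falls in $I_{r,u}$ independently with probability $r$. Those that do are sent to $u$ and, given which ones they are, the others are sent to independent uniform points. As $u$ is itself uniform, the new labels are again independent and uniform, given the new partition. By induction on the atoms, $\pi^\delta$ is a $\Lambda_\delta$-coalescent and, given its past up to time $t$, the labels at time $t$ are independent and uniform.

\textit{Step 2: the limit at a fixed time.} The rates \eqref{rates} of $\Lambda_\delta$ converge to those of $\Lambda$, so the finite-dimensional distributions of $\pi^\delta$ converge to those of $\Pi$. Moreover $Y^\delta_{0,t}(U_i)\to Y_{0,t}(U_i)$ almost surely. Thus $(Y_{0,t}(U_i))_{i\geq1}$ is distributed as the sequence obtained by giving independent uniform labels to the blocks of $\Pi_t$. By (F1), the latter is a conditionally i.i.d. sample from \eqref{labels}. The former is a conditionally i.i.d. sample from $\rho_t$. Passing to the limit of the empirical measures proves the second claim. We also see that $\pi_t$ has the law of $\Pi_t$, and that its ranked frequencies are $\bw(\rho_t)$ almost surely.

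\textit{Step 3: several times.} Fix $i\neq j$ and $t$. Let $\chi^\delta$ and $\chi$ be the indicators that $i$ and $j$ share a block of $\pi^\delta_t$ and of $\pi_t$, respectively. The convergence of the labels gives $\limsup_{\delta\to0}\chi^\delta\leq\chi$, so $\E[(\chi^\delta-\chi)_+]\to0$. By Step 2, $\E[\chi^\delta]\to\E[\chi]$. Hence $\chi^\delta\to\chi$ in $L^1$, that is, $\pi^\delta_t\to\pi_t$ in probability. So $\pi$ has the finite-dimensional distributions of $\Pi$, which proves the first claim.
\end{proof}

\section{Stochastic integral representation}\label{secint}

For $r\in(0,1)$, let $Z^r$ be a sequence of independent Bernoulli variables with parameter $r$, independent of everything else. For a Lipschitz function $F:\Delta\to\mathbb R$, set
\[
GF(w):=\int_{(0,1)}\E\big[F(\Phi(w,r,Z^r))-F(w)\big]\nu(dr),
\]
and let $G^\delta F$ be the same integral over $(\delta,1)$. By Proposition \ref{proplaw} and \eqref{onejump}, $F(\bw(\mr_{r,u}\rho_t))$ has the law of $F(\Phi(W(t),r,Z^r))$. Therefore
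\begin{equation}\label{identify}
\E[GF(W(t))]=\int_{(0,1)^2}\E\big[F(\bw(\mr_{r,u}\rho_t))-F(\bw(\rho_t))\big]\nu(dr)\,du,
\end{equation}
the absolute convergence being part of the following lemma.

\begin{lemma}\label{generator}
We have $\E\|\Phi(w,r,Z^r)-w\|\leq r$. The function $GF$ is bounded and continuous, and $G^\delta F\to GF$ uniformly as $\delta\to0$.
\end{lemma}

\begin{proof}
Recall $A$ from \eqref{defPhi}. Merging masses cannot decrease $M_k$, and $A$ is the only new mass, so $0\leq M_k(\Phi(w,r,z))-M_k(w)\leq A$ for all $k$. Taking differences in $k$ gives $\|\Phi(w,r,z)-w\|\leq A$. For $z=Z^r$ we have
\[
A=r+\sum_{j\geq1}(Z^r_j-r)w_j,
\]
so $\E[A]=r$. This proves the first claim. With \eqref{dust}, it also gives the boundedness and the uniform convergence.

If $w$ is replaced by $\tilde w$, then $A$ changes by a centered variable with variance at most $\sum_j(w_j-\tilde w_j)^2\leq2\|w-\tilde w\|$. Ranking does not increase distances in supremum norm, so
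\[
\E\|\Phi(w,r,Z^r)-\Phi(\tilde w,r,Z^r)\|\leq\|w-\tilde w\|+\sqrt{2\|w-\tilde w\|}.
\]
The continuity of $GF$ follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgen}]
The process $F(W^\delta(t))$ is piecewise constant, and $\rho^\delta_s=\mr_{r,u}\rho^\delta_{s-}$ at each atom $(s,r,u)$ with $r>\delta$. The compensation formula and \eqref{identify} for $\Lambda_\delta$ give
\[
\E[F(W^\delta(t))]=F(0)+\int_0^t\E[G^\delta F(W^\delta(s))]\,ds.
\]
For each $s$, $\pi^\delta_s$ converges in law to $\Pi_s$, so $W^\delta(s)$ converges in law to $W(s)$ by (F1). By Lemma \ref{generator} we can let $\delta\to0$, and we get
\begin{equation}\label{dynkin}
\E[F(W(t))]=F(0)+\int_0^t\E[GF(W(s))]\,ds.
\end{equation}
The law of $\Pi_s$ is continuous in $s$, so the integrand is continuous by (F1) and Lemma \ref{generator}. Now take $F(w)=f(w_k)$ or $F(w)=f(M_k(w))$, differentiate \eqref{dynkin}, and use \eqref{identify} and \eqref{defK}.
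\end{proof}

\begin{proof}[Proof of Theorem \ref{thmint}]
By \eqref{sde}, $\rho_s=\mr_{r,u}\rho_{s-}$ at each atom $(s,r,u)$, and $\rho_s=\rho_{s-}$ at all other times. At an atom we thus have
\[
H^k_{s-}(r,u)=M_k(\bw(\rho_s))-M_k(\bw(\rho_{s-})).
\]
Taking an image measure cannot decrease the largest mass of a set of $k$ points. Hence $H^k\geq0$ and, by the composition property,
\[
M_k(v)\leq M_k(\bw(\rho_{s-}))\leq M_k(s)\qquad\text{for }v<s.
\]
It follows that the sum of $H^k_{s-}(r,u)$ over any finite set of atoms with times in $(t_1,t_2]$ is at most $M_k(t_2)-M_k(t_1)$. The process
\[
\Gamma_t:=M_k(t)-\int_{(0,t]\times(0,1)^2}H^k_{s-}(r,u)\,N(ds,dr,du)
\]
is therefore non-decreasing, with $\Gamma_0=0$.

By the compensation formula and \eqref{identify}, the integral has expectation $\int_0^t\E[GM_k(W(s))]\,ds$. By \eqref{dynkin}, this equals $\E[M_k(t)]$. So $\E[\Gamma_t]=0$ for every $t$, and by monotonicity $\Gamma$ vanishes identically, almost surely. This is the representation of $M_k$. Subtracting that of $M_{k-1}$, with $M_0:=0$, gives the representation of $W_k$. Absolute convergence follows from $|K^k|\leq H^k+H^{k-1}$, with $H^0:=0$.
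\end{proof}

\appendix

\section{Explicit form of the integrands}\label{app}

We check that \eqref{defK} agrees with the definitions in \cite[Sec.~2.3]{V}. Let $w=W(t)$. By \eqref{poisson}, $w_0=e^{-S_t}$ and $\rho_t=w_0\Leb+\sum_jw_j\delta_{v_j}$ for some distinct points $v_j$. Ties may be broken in any way, and $v_j$ is arbitrary when $w_j=0$. Set
\[
z_j:=\ind_{v_j\in I_{r,u}},\qquad\beta:=\sum_{j\leq k}z_j,\qquad a:=re^{-S_t}+\sum_{j>k}z_jw_j,\qquad c_j:=\sum_{i\leq j}(1-z_i).
\]
Let $w^*_1\geq w^*_2\geq\cdots$ be the ranked sequence of the $(1-z_j)w_j$. By \eqref{onejump}, $\bw(\mr_{r,u}\rho_t)$ is obtained by inserting $A$ into $w^*$. The sum of its first $k$ terms is $w^*_1+\dots+w^*_{k-1}+\max\{A,w^*_k\}$ and, for $k\geq2$, its $k$th term is $\Med\{w^*_{k-1},A,w^*_k\}$.

If $\beta=0$, then $A=a$ and $w^*_j=w_j$ for $j\leq k$. If $\beta\geq1$, then $A\geq w_k\geq w^*_k$. Hence
\[
H^k_t(r,u)=\begin{cases}(a-w_k)_+&\text{if }\beta=0,\\[2pt]
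a+\sum_{j>k}(1-z_j)w_j\ind_{c_j\leq k-1}&\text{if }\beta\geq1.\end{cases}
\]
For $k\geq2$ and $\beta\geq1$, the $k$th term is $\min\{A,w^*_{k-1}\}$. Identifying $w^*_{k-1}$ in each case gives
\[
w_k+K^k_t(r,u)=\begin{cases}\Med\{w_{k-1},w_k,a\}&\text{if }\beta=0,\\
\min\{w_k+a,w_{k-1}\}&\text{if }\beta=1\text{ and }z_k=1,\\
w_k&\text{if }\beta=1\text{ and }z_k=0,\\
\sum_{j>k}(1-z_j)w_j\ind_{c_j=k-1}&\text{if }\beta\geq2.\end{cases}
\]
Together with $K^1=H^1$, these are the formulas of \cite{V}. The same computation applies at $t-$.

\begin{thebibliography}{99}

\bibitem{B} J. Bertoin. \textit{Random Fragmentation and Coagulation Processes}. Cambridge University Press, 2006.

\bibitem{BLG1} J. Bertoin and J.-F. Le Gall. Stochastic flows associated to coalescent processes. \textit{Probab. Theory Related Fields}, 126(2):261--288, 2003.

\bibitem{BLG2} J. Bertoin and J.-F. Le Gall. Stochastic flows associated to coalescent processes II: Stochastic differential equations. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.}, 41(3):307--333, 2005.

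\bibitem{DZ} A. Dembo and O. Zeitouni. \textit{Large Deviations Techniques and Applications}. Springer, second edition, 1998.

\bibitem{FM} F. Freund and M. M\"ohle. On the size of the block of 1 for $\Xi$-coalescents with dust. \textit{Mod. Stoch. Theory Appl.}, 4(4):407--425, 2017.

\bibitem{GM} F. Gaiser and M. M\"ohle. On the block counting process and the fixation line of exchangeable coalescents. \textit{ALEA Lat. Am. J. Probab. Math. Stat.}, 13:809--833, 2016.

\bibitem{GIM} A. Gnedin, A. Iksanov and A. Marynych. On $\Lambda$-coalescents with dust component. \textit{J. Appl. Probab.}, 48(4):1133--1151, 2011.

\bibitem{K} J. F. C. Kingman. The coalescent. \textit{Stochastic Process. Appl.}, 13(3):235--248, 1982.

\bibitem{P} J. Pitman. Coalescents with multiple collisions. \textit{Ann. Probab.}, 27(4):1870--1902, 1999.

\bibitem{Sa} S. Sagitov. The general coalescent with asynchronous mergers of ancestral lines. \textit{J. Appl. Probab.}, 36(4):1116--1125, 1999.

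\bibitem{V} G. V\'echambre. Stochastic flows and Poisson representations for the block masses of the $\Lambda$-coalescent with dust: moment asymptotics and large deviation estimates. arXiv:2503.01320.

\end{thebibliography}

\end{document}
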